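\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nh}{\mathrm{nh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ii}{\mathbf{i}}

\title{Nonholonomic Hamiltonization from a splitting of the Liouville form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Balseiro and Yapu states that, for a nonholonomic system with enough invariant horizontal gauge momenta, an explicit gauge transformation of the nonholonomic bracket preserves the dynamics and reduces to a twisted Poisson bracket whose leaves are the level sets of the momenta. We give a short, self-contained proof of the whole theorem, for the same 2-form and under the same hypotheses. We split the Liouville 1-form into three terms and differentiate once. The resulting identity determines the reduced bracket, and it also yields the algebraic relation that makes the gauge transformation compatible with the dynamics.
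\end{abstract}

\tableofcontents

\section{Introduction}

The equations of a nonholonomic system are generated by a bracket that violates the Jacobi identity. In the presence of symmetries, one may hope that the reduced equations are generated by a better bracket. One way to look for it, introduced in \cite{GN} and developed in \cite{BGN}, is to deform the original bracket before reduction by a {\it gauge transformation} in the sense of \cite{SW}. Garc\'ia-Naranjo and Montaldi \cite{GNM} showed that such a deformation can turn invariant {\it horizontal gauge momenta} \cite{BGM} into Casimirs. When there are enough of these first integrals, Balseiro and Yapu \cite{BY} gave a global formula for the deformation and proved that the reduced bracket is twisted Poisson. The purpose of this paper is to simplify the proof of their theorem.

\medskip
\noindent{\bf The theorem and its earlier proofs.}
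Let $Q$ be the configuration manifold, $G$ the symmetry group and $\M\subset T^*Q$ the constraint manifold. The nonholonomic bracket is the inverse of a 2-form $\Omega_\M$ along a distribution $\C$ on $\M$. The theorem (Theorem~\ref{T:main} below) concerns the bracket obtained by adding to $\Omega_\M$ an explicit 2-form $B=B_1+\cB$, built from first integrals $J_1,\dots,J_l$. It says that the dynamics is unchanged, that the reduced bracket is twisted by the 3-form induced by $-d\cB$, and that its leaves are the level sets of the $J_i$.

In \cite{BY} these claims are obtained by separate arguments. A computation with Lie brackets shows that the $J_i$ become Casimirs. The Jacobiator formula of \cite{Bal}, with identities for the curvatures involved, gives the Jacobi identity for the reduced bracket associated with $B_1$. A rank count identifies the leaves, and a second computation with Lie brackets, in an adapted frame, deals with the dynamics. Balseiro and Machado Tereza \cite{BMT}, extending \cite{BGTZ}, later gave another proof of the twisted Poisson property. They start from the gauge transformed bracket of \cite{BY,GNM}, with its momentum relation and its compatibility with the dynamics, and apply a momentum map reduction formulated for almost Dirac structures. They then identify each leaf with $T^*(Q/G)$, carrying the canonical form plus a semi-basic term.

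\medskip
\noindent{\bf The argument.}
We begin with the cotangent bundle rather than arriving at it. Linear algebra identifies $\M/G$ with $T^*(Q/G)\times\R^l$, the second factor recording the values of the $J_i$:
\[
\xymatrix@C=4pc{ \M \ar[d]_{\rho} \ar[dr]^{\ (\varphi,J_1,\dots,J_l)} & \\ \M/G \ar[r]^-{\simeq} & T^*(Q/G)\times\R^l. }
\]
We write the Liouville form of $\M$ in terms of $\varphi$ and the $J_i$. Its differential gives
\begin{equation}\label{E:intro}
\Omega_\M+B_1=\varphi^*\Omega_{Q/G}+A^i\wedge dJ_i \qquad\mbox{on } \C,
\end{equation}
where $\Omega_{Q/G}$ is the canonical symplectic form and the $A^i$ are components of a connection. The last term vanishes on the level sets of the $J_i$, which gives the leaves and their 2-forms at once. Evaluating the same identity on a gauge symmetry and the nonholonomic vector field gives the time derivative of $J_i$, and the statement about the dynamics follows by polarization. Thus we need no Jacobiator formula on $\M$, no structure functions, no rank count and no reduction theorem. No result of the papers cited above is used in the proof.

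Several ingredients are known. Splitting the Liouville form with a connection is a classical device in cotangent bundle reduction and for Chaplygin systems; see \cite{Wei,Koi}. A version of \eqref{E:intro} in a local frame appears in \cite[Sec.~3.4]{BY}, where it is computed from structure functions after the theorem has been proved. Our formula \eqref{E:momeq} is a form of the momentum equation of \cite[Prop.~3.3]{BSa}. The skew-symmetry \eqref{E:skew} underlies both \cite{GNM} and \cite{BY}, and the cancellation \eqref{E:cancel} is the one that ends the proof in \cite{BY}. Our contribution is to derive \eqref{E:intro} directly and to show that it replaces all the other computations.

\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{S:setting} fixes the conventions and proves the two standard facts that we use. Section~\ref{S:main} contains the statement and proof of the theorem. In Section~\ref{S:ball} we test the formulas on the Chaplygin ball.

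\section{The geometric setting}\label{S:setting}

\subsection{Brackets defined by 2-forms}

Let $F$ be a constant rank distribution on a manifold, and let $\omega$ be a 2-form whose restriction to $F$ is nondegenerate. The {\it bracket of the pair} $(F,\omega)$ and its bivector field $\pi$ are defined by
\[
X_f\in\Gamma(F),\qquad \ii_{X_f}\omega|_F=df|_F,\qquad \{f,g\}=\pi(df,dg)=\omega(X_f,X_g)=-X_f(g).
\]
Thus $\pi^\sharp(df)=-X_f$, and the {\it characteristic distribution}, the image of $\pi^\sharp$, is $F$. Given a closed 3-form $\phi$, a bracket is {\it $\phi$-twisted Poisson} \cite{SW} when
\[
\mathrm{cyclic}\,[\{f,\{g,h\}\}]=\phi(\pi^\sharp df,\pi^\sharp dg,\pi^\sharp dh),
\]
where ``cyclic'' denotes the sum over cyclic permutations of $f,g,h$.

\begin{lemma}\label{L:twisted}
If $F$ is integrable, the bracket of $(F,\omega)$ is $(-d\omega)$-twisted Poisson.
\end{lemma}

\begin{proof}
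Since $[X_f,X_g]$ lies in $F$, we have $-\omega([X_f,X_g],X_h)=[X_f,X_g](h)$. Using $X_f=-\{f,\cdot\}$, we get
\[
d\omega(X_f,X_g,X_h)=\mathrm{cyclic}\,\big[X_f\{g,h\}+[X_f,X_g](h)\big]=\mathrm{cyclic}\,[\{g,\{h,f\}\}].\qedhere
\]
\end{proof}

\subsection{Nonholonomic systems and gauge transformations}

A nonholonomic system on $Q$ is given by a kinetic energy metric $\kappa$, a potential $U$ and a constant rank distribution $D$ of admissible velocities. Its phase space is the vector bundle $\tau:\M=\kappa^\flat(D)\to Q$. We keep the following notation throughout:
\begin{center}
$m=\kappa^\flat(v)$ is a point of $\M$, with $v\in D_q$, and $X,Y\in T_m\M$ project to $x,y\in T_qQ$.
\end{center}
The Liouville form, the 2-form, the constraint distribution and the hamiltonian on $\M$ are
\[
\Theta_\M(X)=\langle m,x\rangle,\quad \Omega_\M=-d\Theta_\M,\quad \C=\{X: x\in D\},\quad \Ham_\M(m)=\tfrac12\kappa(v,v)+U(q).
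\]
The {\it nonholonomic bracket} $\pi_\nh$ is the bracket of $(\C,\Omega_\M)$, and the dynamics is $X_\nh=-\pi_\nh^\sharp(d\Ham_\M)$. A 2-form $B$ on $\M$ is {\it semi-basic} if $\ii_XB=0$ whenever $x=0$. The {\it gauge transformation} of $\pi_\nh$ by such a form is the bracket $\pi_B$ of $(\C,\Omega_\M+B)$. These definitions rest on the first part of the next lemma (cf.\ \cite{BSn,BGN}).

\begin{lemma}\label{L:standard}
\begin{enumerate}
\item[$(i)$] If $B$ is semi-basic, then $\Omega_\M+B$ is nondegenerate on $\C$. In particular (the case $D=TQ$), the canonical form of any cotangent bundle plus a semi-basic 2-form is nondegenerate.
\item[$(ii)$] The vector $X_\nh(m)$ projects to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors tangent to the fibre at $m$ are $\hat w=\frac{d}{dt}\big|_{0}\,\kappa^\flat(v+tw)$ with $w\in D_q$, and they satisfy $(\Omega_\M+B)(X,\hat w)=\kappa(x,w)$. If $X\in\C_m$ is in the kernel of $(\Omega_\M+B)|_\C$, this forces $x=0$. So $X=\hat u$ for some $u\in D_q$, and pairing with $\C_m$ gives $u=0$. For $(ii)$, take $X=X_\nh(m)$ and $B=0$: then $\kappa(x,w)=d\Ham_\M(\hat w)=\kappa(v,w)$ for all $w\in D_q$.
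\end{proof}

\subsection{Symmetries and horizontal gauge momenta}

Let a Lie group $G$ act freely and properly on $Q$, preserving $\kappa$, $U$ and $D$. We denote the orbit projections by $\rho_Q:Q\to Q/G$ and $\rho:\M\to\M/G$. The invariant objects $\Ham_\M$ and $X_\nh$ descend to $\Ham_\red$ and $X_\red$. If $B$ is invariant, then $\pi_B$ descends to a bivector field $\pi^B_\red$, with
\begin{equation}\label{E:reduced}
(\pi_\red^B)^\sharp(df)=T\rho\big(\pi_B^\sharp(d\rho^*f)\big),\qquad f\in C^\infty(\M/G).
\end{equation}

Let $V\subset TQ$ be the tangent distribution to the orbits. The {\it dimension assumption} is the condition $TQ=D+V$. It implies that $T\M=\C+\ker T\rho$ and that $S=D\cap V$ has constant rank.

For a function $\eta:Q\to\g$ we write $\eta_Q(q)=\eta(q)_Q(q)$ and $\eta_\M(m)=\eta(q)_\M(m)$ for the pointwise infinitesimal generators. The functions $\eta$ with $\eta_Q\in\Gamma(S)$ are the sections of a bundle $\g_S\simeq S$. Let $J:\M\to\g^*$ be the momentum map, $\langle J(m),\xi\rangle=\langle m,\xi_Q\rangle$. If $\eta\in\Gamma(\g_S)$ and $\langle J,\eta\rangle$ is a first integral of $X_\nh$, this function is called a {\it horizontal gauge momentum}.

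\section{Conserved quantities and the reduced bracket}\label{S:main}

\subsection{The 2-form $B$ and the theorem}

Suppose that the dimension assumption holds and that $\eta_1,\dots,\eta_l$ is a basis of sections of $\g_S$ for which the functions $J_i=\langle J,\eta_i\rangle$ are $G$-invariant. Fix any invariant distributions $H$ and $W$ with $D=H\oplus S$ and $V=S\oplus W$, for instance the orthogonal complements. A vector $x\in TQ$ then has components $x_H,x_S,x_W$, and we put $x_D=x_H+x_S$. We define 1-forms $A^i$ and a $\g$-valued 1-form $A_W$ on $Q$ by
\begin{equation}\label{E:split}
x=x_H+A^i(x)\,(\eta_i)_Q+(A_W(x))_Q .
\end{equation}
Repeated indices are summed, and forms on $Q$ are pulled back to $\M$ without a change of notation.

The principal connection with horizontal space $H$ is $A_V=A^i\otimes\eta_i+A_W$. We consider its curvature $K_V$, a second $\g$-valued 2-form $\sigma$, and a $\g^*$-valued 1-form $\kappa_\g$:
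\begin{gather*}
K_V(x,y)=dA_V(x_H,y_H),\qquad \sigma(x,y)=(dA_W+dA^i\otimes\eta_i)(x_D,y_D),\\
\langle\kappa_\g(x),\xi\rangle=\kappa(x,\xi_Q).
\end{gather*}
In the notation of \cite{BY}, $\sigma$ is $\mathcal K_{\mathcal W}+d^\C\mathcal A_{\mathcal S}^i\otimes\eta_i$. The 2-form introduced there is $B=B_1+\cB$, where
\begin{equation}\label{E:B}
B_1=\langle J,\sigma\rangle,\qquad \cB=-\langle J,K_V\rangle-\tfrac12\big(\kappa_\g\wedge\ii_{P_\V(X_\nh)}\sigma\big)_H .
\end{equation}
Here $P_\V(X)=(A_V(x))_\M$ is the vertical part of $X$, and the subscript $H$ means that both arguments are replaced by their horizontal parts.

\begin{theorem}[{\cite[Thm.~3.7]{BY}}]\label{T:main}
Let a nonholonomic system have a free and proper $G$-symmetry for which the dimension assumption holds. Let $J_1,\dots,J_l$ be $G$-invariant horizontal gauge momenta whose sections $\eta_1,\dots,\eta_l$ are a basis of $\Gamma(\g_S)$. Then $B=B_1+\cB$ defines a gauge transformation $\pi_B$ of $\pi_\nh$ with the following properties.
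\begin{enumerate}
\item[$(i)$] We have $\ii_{X_\nh}B=0$, and hence $\pi_B^\sharp(d\Ham_\M)=-X_\nh$.
\item[$(ii)$] The bivector field $\pi_B$ is $G$-invariant, and $\cB=\rho^*\bar\cB$ for a 2-form $\bar\cB$ on $\M/G$. The reduced bracket $\pi_\red^B$ is $(-d\bar\cB)$-twisted Poisson, and $(\pi_\red^B)^\sharp(d\Ham_\red)=-X_\red$.
\item[$(iii)$] The characteristic distribution of $\pi_\red^B$ is the tangent distribution to the common level sets of the functions $\bar J_i$ induced by the $J_i$ on $\M/G$. These level sets define a regular foliation of dimension $2\dim(Q/G)$.
\end{enumerate}
\end{theorem}

\subsection{Splitting the Liouville form}

We first rewrite the quotient $\M/G$ and the definition \eqref{E:B} in convenient terms (Lemma~\ref{L:quotient}). We then prove the identity \eqref{E:intro} (Proposition~\ref{P:key}) and read the theorem from it. Define a bundle map $\varphi:\M\to T^*(Q/G)$ over $\rho_Q$, and a tensor $\Sigma$ on $Q$, by
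\[
\langle\varphi(m),T\rho_Q(x)\rangle=\langle m,x_H\rangle,\qquad \Sigma(u;x,y)=\kappa\big(u,\sigma(x,y)_Q\big).
\]
Note that $\Sigma$ is skew-symmetric in its last two arguments.

\begin{lemma}\label{L:quotient}
\begin{enumerate}
\item[$(i)$] The map $(\varphi,J_1,\dots,J_l)$ induces a diffeomorphism $\M/G\simeq T^*(Q/G)\times\R^l$.
\item[$(ii)$] At $m=\kappa^\flat(v)$ we have
\begin{equation}\label{E:BSigma}
\begin{split}
B_1(X,Y)&=\Sigma(v;x,y),\\
\cB(X,Y)&=-\Sigma(v;x_H,y_H)-\tfrac12\Sigma(x_H;v_S,y_H)+\tfrac12\Sigma(y_H;v_S,x_H).
\end{split}
\end{equation}
Both forms are semi-basic and $G$-invariant, and $\cB=\rho^*\bar\cB$ for a 2-form $\bar\cB$ that is semi-basic with respect to $\M/G\to Q/G$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Restriction of covectors identifies $\M$ equivariantly with $D^*$, and $J_i$ becomes the linear function defined by the section $(\eta_i)_Q$ of $D$. Since $J_i$ is invariant, so is $(\eta_i)_Q$. Hence $T\rho_Q|_H$ and the frame $(\eta_i)_Q$ identify $D=H\oplus S$ with the pull-back to $Q$ of the bundle $T(Q/G)\times\R^l$, with $G$ acting only on the base $Q$. Dually, $\M$ is the pull-back of $T^*(Q/G)\times\R^l$, which is therefore its quotient by $G$. The projection is $(\varphi,J_1,\dots,J_l)$.

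$(ii)$ The $A^i$ vanish on $H$, so $K_V(x,y)=\sigma(x_H,y_H)$. Moreover $J(m)=\kappa_\g(v)$, and $P_\V(X_\nh)$ projects to $v_S$ by Lemma~\ref{L:standard}$(ii)$. Substituting in \eqref{E:B} gives \eqref{E:BSigma}, which shows that both forms are semi-basic. Since $H$, $W$ and the $(\eta_i)_Q$ are invariant and the action is free, the $A^i$ are invariant and $\eta_i$, $A_W$ and $\sigma$ are $Ad$-equivariant. So $\Sigma$, $B_1$ and $\cB$ are invariant. Finally, $\ii_X\cB=0$ whenever $T\rho_Q(x)=0$, which gives the last claim.
\end{proof}

From now on we identify $\M/G$ with $T^*(Q/G)\times\R^l$, so that the $\bar J_i$ are the coordinates on $\R^l$. Let $\omega_0$ be the canonical form $\Omega_{Q/G}=-d\Theta_{Q/G}$ of the first factor, viewed as a closed 2-form on the product.

\begin{proposition}\label{P:key}
We have
\begin{equation}\label{E:key}
(\Omega_\M+B_1)|_\C=(\rho^*\omega_0+A^i\wedge dJ_i)|_\C .
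\end{equation}
\end{proposition}

\begin{proof}
Pairing \eqref{E:split} with $m$ gives
\[
\Theta_\M=\varphi^*\Theta_{Q/G}+J_iA^i+\langle J,A_W\rangle .
\]
Apply $-d$ and restrict to $\C$, where $A_W$ vanishes:
\[
\Omega_\M|_\C=\big(\rho^*\omega_0+A^i\wedge dJ_i-J_i\,dA^i-\langle J,dA_W\rangle\big)|_\C .
\]
On $\C$, the last two terms add up to $-\langle J,\sigma\rangle=-B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas~\ref{L:quotient}$(ii)$ and \ref{L:standard}$(i)$, $\pi_B$ is well defined and invariant. Put $\omega=\omega_0+\bar\cB$. Adding $\cB$ to \eqref{E:key}, we get
\begin{equation}\label{E:keyB}
(\Omega_\M+B)|_\C=(\rho^*\omega+A^i\wedge dJ_i)|_\C .
\end{equation}
The vector field $(\eta_i)_\M$ lies in $\C\cap\ker T\rho$, so it annihilates every invariant function, and $A^j((\eta_i)_\M)=\delta_i^j$. Contracting \eqref{E:keyB} with it gives
\begin{equation}\label{E:mom}
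\ii_{(\eta_i)_\M}(\Omega_\M+B)|_\C=dJ_i|_\C .
\end{equation}

\smallskip
\noindent{\it The reduced bracket.} Let $F=\bigcap_i\ker d\bar J_i$ be the tangent distribution to the level sets $T^*(Q/G)\times\{c\}$. On each of them $\omega$ is the canonical form plus a semi-basic form, so $\omega|_F$ is nondegenerate by Lemma~\ref{L:standard}$(i)$. We claim that $\pi_\red^B$ is the bracket of $(F,\omega)$.

Let $f\in C^\infty(\M/G)$ and $X=-\pi_B^\sharp(d\rho^*f)(m)$. By \eqref{E:mom}, $dJ_i(X)=-(\eta_i)_\M(\rho^*f)=0$, so $T\rho(X)\in F$. By the dimension assumption, any vector of $F_{\rho(m)}$ is $T\rho(Y)$ for some $Y\in\C_m$, and then $dJ_i(Y)=0$ as well. So \eqref{E:keyB} gives
\[
\omega(T\rho(X),T\rho(Y))=(\Omega_\M+B)(X,Y)=df(T\rho(Y)).
\]
In view of \eqref{E:reduced}, this proves the claim, and with it $(iii)$. Since $d\omega=d\bar\cB$, Lemma~\ref{L:twisted} shows that $\pi_\red^B$ is $(-d\bar\cB)$-twisted Poisson.

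\smallskip
\noindent{\it The dynamics.} Evaluate \eqref{E:mom} on $X_\nh$. We have $\Omega_\M((\eta_i)_\M,X_\nh)=-(\eta_i)_\M(\Ham_\M)=0$, so by \eqref{E:BSigma},
\begin{equation}\label{E:momeq}
X_\nh(J_i)(m)=\Sigma\big(v;(\eta_i)_Q,v\big).
\end{equation}
The $J_i$ are conserved and the $(\eta_i)_Q$ span $S$. Hence $\Sigma(v;s,v)=0$ for all $v\in D_q$ and $s\in S_q$, and by polarization
\begin{equation}\label{E:skew}
\Sigma(u;s,w)=-\Sigma(w;s,u),\qquad u,w\in D_q,\ s\in S_q .
\end{equation}
Now let $Y\in T_m\M$. Since $\Sigma(v;v,y_S)=0$ and $\ii_{y_W}\sigma=0$, we have $B_1(X_\nh,Y)=\Sigma(v;v,y_H)$. By \eqref{E:skew}, the last two terms of $\cB$ in \eqref{E:BSigma} are equal. Using $v=v_H+v_S$, and then \eqref{E:skew} once more, we obtain
\begin{equation}\label{E:cancel}
\begin{split}
B(X_\nh,Y)&=\Sigma(v;v,y_H)-\Sigma(v;v_H,y_H)-\Sigma(v_H;v_S,y_H)\\
&=\Sigma(v_S;v_S,y_H)=-\Sigma(y_H;v_S,v_S)=0 .
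\end{split}
\end{equation}
Thus $\ii_{X_\nh}(\Omega_\M+B)|_\C=d\Ham_\M|_\C$, which proves $(i)$. Projecting by \eqref{E:reduced} gives the remaining assertion of $(ii)$.
\end{proof}

The computation of the reduced bracket applies equally with $\cB$ replaced by $0$. Also, $\cB$ vanishes when $H$ has rank one. So we recover the intermediate Poisson bracket of \cite{BY} as well, in explicit form.

\begin{corollary}
Under the hypotheses of Theorem~\ref{T:main}, the gauge transformation of $\pi_\nh$ by $B_1$ reduces to the product of the canonical Poisson bracket on $T^*(Q/G)$ and the zero bracket on $\R^l$. If $\dim(Q/G)=1$, this Poisson bracket describes the reduced dynamics.
\end{corollary}

\begin{remark}
Conservation of the $J_i$ was used only after \eqref{E:momeq}. That formula and the description of $\pi^B_\red$ hold for any basis of $\Gamma(\g_S)$ with invariant momenta. Since the $\bar J_i$ are always Casimirs, the bracket $\pi_B$ built from such a basis describes the dynamics if and only if all the $J_i$ are first integrals.
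\end{remark}

\section{An example revisited: the Chaplygin ball}\label{S:ball}

Consider a balanced ball of mass $\mu$, radius $R$ and arbitrary inertia tensor, rolling on a horizontal plane with unit normal $e$. A configuration is a pair $(g,r)\in SO(3)\times\R^2$, and $G=SE(2)$. The spatial angular velocity $\varpi=dg\,g^{-1}$ is an $\R^3$-valued 1-form with $d\varpi(x,y)=\varpi(x)\times\varpi(y)$. The constraint is $dr=R\,\varpi\times e$, and we use $\varpi$ to identify $D_q$ with $\R^3$.

Then $S$ is spanned by the invariant vector field $(\eta_1)_Q=e$. We take for $H$ the Euclidean orthogonal complement of $e$ in $\R^3$, and for $W$ the translations. This gives $A^1=\varpi\cdot e$ and $A_W=dr-R\,\varpi\times e$. Differentiating, we find for $u,a,b\in D_q$
\[
\Sigma(u;a,b)=\kappa(u,e)\;e\cdot(a\times b)-\mu R^2\,u_H\cdot(a\times b).
\]
In particular $\Sigma(v;e,v)=0$, so $J_1=\kappa(v,e)$ is conserved by \eqref{E:momeq}. On vectors of $\C$ projecting to $a$ and $b$, formula \eqref{E:BSigma} gives
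\[
\cB=-(J_1+\mu R^2\,v\cdot e)\;e\cdot(a\times b),\qquad B=-\mu R^2\,v\cdot(a\times b).
\]
This $B$ is the 2-form found in \cite{GN}; see also \cite[Sec.~4.2]{BY}. The map $(g,r)\mapsto g^{-1}e$ identifies $Q/G$ with $S^2$, and the area form $\nu$ of $S^2$ pulls back to $e\cdot(a\times b)$. Therefore the leaf $\bar J_1=c$ is $T^*S^2$ with the almost symplectic form $\Omega_{S^2}-(c+\mu R^2\,v\cdot e)\,\nu$.

\end{document}
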